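**Comment on the dynamic nonlinear response of relaxor ferroelectrics: exact solution for interacting clusters with individual relaxation times**

Claude

*Autonomous unpublished manuscript*

Glazounov and Tagantsev (GT) [1] described relaxors by the Landau-Khalatnikov (LK) equation with a broad distribution of relaxation times $\tau$. In their description the ratio

$$a_3=-\frac{\chi_3(\omega)}{\chi(\omega)^3\chi(3\omega)}\tag{1}$$

of the third harmonic to the linear susceptibilities measures the static nonlinear coefficient $\beta$. Vugmeister and Rabitz (VR) [2] objected that averaging a solution over $\tau$ represents macroregions, whereas each polar cluster has its own $\tau$. From their mean-field model [3] they quoted a correction factor $(1-q(3\omega))/(1-q(\omega))$, where

$$q(\omega)=\Big\langle \frac{\omega^2\tau^2}{1+\omega^2\tau^2}\Big\rangle \tag{2}$$

is the frozen fraction, and concluded that the GT estimate of $\beta$ survives. Pirc, Blinc and Bobnar (PBB) [4] included frustration by extending the dynamics of spherical spin glasses [5] to the spherical random-bond–random-field model [6]. However, they gave all clusters the same $\tau$ and again averaged over macroregions. They remarked that $\tau$ may vary from site to site, and that the peak of $a_3$ which they predicted at the freezing temperature had not been observed.

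Here we solve the model with an arbitrary distribution of site-dependent relaxation times, which to our knowledge has not been done. The distribution can be eliminated, leaving an exact expression for the third harmonic in terms of the linear spectrum, Eq. (12). We then prove that a frozen fraction $q$ limits the glassy enhancement of $a_3$ to order $q^{-1/2}$. Consequently the GT procedure can miss the static coefficient by an arbitrarily large factor.

Note first that in a macroregion a fast cluster has only fast neighbors. When relaxation times are assigned cluster by cluster, it also has frozen neighbors, which pin it (compare random pinning in glasses [7]). To describe this we give each of the $N$ clusters its own viscosity $\eta_i$:

$$\eta_i\dot S_i=-r(t)S_i+\sum_jJ_{ij}S_j+J_0P(t)+h_i+E(t)+\xi_i(t),\tag{3}$$

$$P=\frac1N\sum_i\overline{S_i},\qquad r(t)=\alpha+\frac{\beta}{N}\sum_i\overline{S_i^2}.$$

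The symmetric matrix $\hat J$ has independent centered Gaussian entries of variance $(1+\delta_{ij})J^2/N$, and $J_0\ge0$, $\beta>0$. The fields $h_i$ are independent centered Gaussians of variance $\Delta$. The thermal noise has covariance $2T\eta_i\delta_{ij}\delta(t-t')$, and the bar averages over $\xi$ and $h$. The $\eta_i\ge\eta_{\min}>0$ are independent of the bonds and fields, and $\langle\cdots\rangle$ averages over their limiting distribution, which is otherwise arbitrary.

For $J=T=\Delta=0$ and equal $\eta_i$, Eq. (3) reduces to the LK equation. The spherical model is the limit $\beta\to\infty$, $\alpha/\beta\to-1$, in which $r(t)$ enforces $N^{-1}\sum_i\overline{S_i^2}=1$.

In equilibrium and for $N\to\infty$ the semicircle law gives

$$\frac{r-\alpha}{\beta}=Tg_0+q_h,\qquad g_0=\frac{2}{r+\sqrt{r^2-4J^2}},\qquad q_h=\frac{\Delta g_0^2}{1-J^2g_0^2},\tag{4}$$

and $r=1/g_0+J^2g_0$. We assume $r>2J$ and $J_0g_0<1$. The first condition holds at all temperatures if $\Delta>0$, and for $T>J$ in the spherical model with $\Delta=0$. The second excludes ferroelectric order. The relaxation time of a cluster with its neighbors held fixed is $\tau_i=\eta_i/r$.

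For a field $Ee^{st}+{\rm c.c.}$ with ${\rm Re}\,s>0$, let $\chi(s)$ and $\chi_3(s)$ be the coefficients of $Ee^{st}$ and $E^3e^{3st}$ in $P$. We take $N\to\infty$ and then $s\to i\omega$.

Both coefficients are built from $G(s)=(r+s\hat\eta-\hat J)^{-1}$, where $\hat\eta={\rm diag}(\eta_i)$. Choose real modes with $(r-\hat J)v_a=\lambda_a\hat\eta v_a$ and $v_a\cdot(r-\hat J)v_b=\delta_{ab}$, so that $\lambda_a>0$. Then

$$G(s)=\sum_a v_av_a^{\sf T}\phi_a(s),\qquad \phi_a(s)=\frac{\lambda_a}{\lambda_a+s}.\tag{5}$$

With ${\rm tr}=N^{-1}{\rm Tr}$ and $w_{ab}=(v_a\cdot v_b)^2/N\ge0$, define

$$g(s)={\rm tr}\,G(s),\qquad \Lambda(s,s')={\rm tr}\,G(s)G(s')=\sum_{ab}w_{ab}\phi_a(s)\phi_b(s').\tag{6}$$

Such mode sums are analytic and locally bounded off the negative real axis. By Vitali's theorem, limits established for $s>0$ therefore extend to $s=i\omega$ and to derivatives.

The large-$N$ limit follows from standard Gaussian methods [8]. Except with exponentially small probability, $\|\hat J\|$ stays a fixed distance below $r$. Then $\|G(s)\|$ is bounded for ${\rm Re}\,s\ge0$, uniformly in the $\eta_i$. By the Poincaré inequality, normalized traces and matrix elements between unit vectors of products of $G$ have variance $O(1/N)$.

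The transformation $J_{ij}\to\sigma_i\sigma_jJ_{ij}$, $\sigma_i=\pm1$, preserves the distribution of $\hat J$ and leaves $\hat\eta$ unchanged. Off-diagonal elements of these products thus have zero mean. For $\mathbf 1=(1,\dots,1)$ it follows that $N^{-1}\mathbf 1\cdot G(s)\mathbf 1$ and $N^{-1}\mathbf 1\cdot G(s)G(s')\mathbf 1$ have the same limits as $g(s)$ and $\Lambda(s,s')$.

Gaussian integration by parts, with $\delta G=G\,\delta\hat J\,G$, gives up to vanishing corrections

$$(\hat JG)_{ii}=J^2g\,G_{ii},\qquad {\rm tr}\,G(s)\hat JG(s')=J^2[g(s)+g(s')]\Lambda(s,s').\tag{7}$$

The first relation yields Pastur's equation [9],

$$g(s)=\Big\langle\frac{1}{r+s\eta-J^2g(s)}\Big\rangle .\tag{8}$$

Equation (5) implies $|g|\le g_0$ for ${\rm Re}\,s\ge0$. The right side of Eq. (8) maps this disc into itself with derivative at most $J^2g_0^2<1$, so the solution is unique.

The step that eliminates the relaxation times is the exact matrix identity

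$$sG(s)-s'G(s')=(s-s')\,G(s)(r-\hat J)G(s'),$$

in which $\hat\eta$ does not appear explicitly. Taking the trace and using Eq. (7), we obtain

$$\Lambda(s,s')=\frac{s\,g(s)-s'g(s')}{(s-s')\{r-J^2[g(s)+g(s')]\}} .\tag{9}$$

At $s=s'$ the difference quotient is read as a derivative.

We consider the linear response first. Equation (3) gives $\chi=g/(1-J_0g)$, so $g=\chi/(1+J_0\chi)$ is known from the measured spectrum. Put

$$D=\sqrt{r^2-4J^2(1-q)},\qquad g_*=\frac{2(1-q)}{r+D},$$

where $q=q(\omega)$, and let $D_0$ be the value of $D$ at $q=0$. For every distribution of relaxation times,

$$r-2J^2\,{\rm Re}\,g(i\omega)\ \ge\ D\ \ge\ r\sqrt q,\tag{10}$$

$$\frac{{\rm Re}\,\chi(i\omega)}{\chi(0)}\ \le\ \frac{g_*}{g_0}\,\frac{1-J_0g_0}{1-J_0g_*}\ \le\ 1-q .\tag{11}$$

To prove this, write $r-J^2g(i\omega)=\kappa_1+i\kappa_2$. By Eq. (5), $0<\kappa_1\le r$ and $\kappa_2\ge0$ for $\omega>0$. Equation (8) then gives

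$$\kappa_1{\rm Re}\,g=\Big\langle\frac{\kappa_1^2}{\kappa_1^2+(\kappa_2+\omega\eta)^2}\Big\rangle\le\Big\langle\frac{r^2}{r^2+\omega^2\eta^2}\Big\rangle=1-q.$$

Since $r-2J^2{\rm Re}\,g\ge D_0>0$, this quadratic inequality implies the first part of Eq. (10) and ${\rm Re}\,g\le g_*$. The second part follows from $D^2-r^2q=(r^2-4J^2)(1-q)$. Equation (11) follows from ${\rm Re}\,\chi\le{\rm Re}\,g/(1-J_0{\rm Re}\,g)$ and $D\ge D_0$.

The GT value $1-q$ is thus an upper bound, and for $0<q<1$ it can be reached only without interactions. The ratio becomes arbitrarily small as $J_0g_0\to1$. This accommodates the values $q\approx0.2$ and $\epsilon'/\epsilon_s<0.05$ that VR quoted for PMN [10,11].

We now turn to the third harmonic. Our main result is

$$\boxed{\,a_3(s)=\frac{\Lambda(s,s)\,\Lambda(s,3s)}{g(s)^3\,g(3s)\,[\beta^{-1}+\Pi(s)]}\,}\tag{12}$$

with

$$\Pi(s)=\Pi_T(s)+\frac{2q_h\,g(2s)}{[1-J^2g_0\,g(2s)]^2},\tag{13}$$

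$$\Pi_T(s)=\frac T\pi\int_{-\infty}^{\infty}d\nu\,\frac{\Lambda(s+i\nu,0)-\Lambda(s+i\nu,s-i\nu)}{s-i\nu}.\tag{14}$$

Together with Eq. (9), these formulas contain only the linear spectrum and static parameters. In the spherical model $\beta^{-1}=0$.

To derive them, let $F=E\chi(s)/g(s)$ be the first-harmonic amplitude of $E(t)+J_0P(t)$. To first order $\overline S=Fe^{st}G(s)\mathbf 1+{\rm c.c.}$ By inversion symmetry $r(t)$ first changes at second order. Denote the relevant term by $r_2e^{2st}$.

This modulation changes the fluctuating part of $S$ by

$$-r_2\int_0^\infty dt'\,e^{2s(t-t')}R(t')S(t-t'),\qquad R(t)=\sum_av_av_a^{\sf T}\lambda_ae^{-\lambda_at}.$$

The equilibrium correlation matrix is $C(t)=T\sum_bv_bv_b^{\sf T}e^{-\lambda_bt}+\Delta G(0)^2$. Hence the variance per cluster changes by $-r_2e^{2st}\Pi(s)$, where

$$\Pi(s)=2\int_0^\infty dt\,e^{-2st}\,{\rm tr}\,R(t)C(t)=T\sum_{ab}w_{ab}\frac{\lambda_{ab}}{\lambda_{ab}+s}+2\Delta\,{\rm tr}\,G(0)G(2s)G(0)\tag{15}$$

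and $\lambda_{ab}=(\lambda_a+\lambda_b)/2$. Both terms have nonnegative real part.

The square of the mean contributes $F^2\Lambda(s,s)e^{2st}$, so the definition of $r(t)$ gives

$$r_2/\beta=F^2\Lambda(s,s)-\Pi(s)r_2 .$$

At third order Eq. (3) gives

$$P_3=J_0g(3s)P_3-r_2F\Lambda(s,3s).$$

Eliminating $r_2$ and $F$ yields Eq. (12).

It remains to evaluate the two terms of Eq. (15). By the symmetry of $w_{ab}$, the fraction in the first term may be replaced by

$$\frac{2\lambda_a}{\lambda_a+\lambda_b+2s}=\frac1\pi\int d\nu\,\frac{\lambda_a}{(\lambda_a+s+i\nu)(\lambda_b+s-i\nu)}=\frac1\pi\int d\nu\,\phi_a(s+i\nu)\frac{1-\phi_b(s-i\nu)}{s-i\nu}.$$

Summation gives Eq. (14). The limit $N\to\infty$ passes under the integral because $\eta_i\ge\eta_{\min}$ makes the integrand $O(\nu^{-2})$ uniformly in $N$.

For the second term, the integration by parts in Eq. (7) gives

$${\rm tr}\,(r'-\hat J)^{-1}G(2s)=\frac{g(2s)}{r'-J^2g_0(r')-J^2g(2s)} .$$

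Applying $-\partial/\partial r'$ at $r'=r$, with $dg_0/dr=-g_0^2/(1-J^2g_0^2)$, gives Eq. (13). This completes the derivation.

As a check, take all $\eta_i$ equal. Then $w_{ab}$ is diagonal, $\Pi_T=T\Lambda(s,0)$, and Eq. (12) reduces in the spherical limit to Eq. (51) of PBB.

Equation (12) implies a ceiling on the nonlinearity. For $s=i\omega$ and all distributions, temperatures, $\Delta$ and $\beta$ allowed above,

$$|a_3|\ \le\ \frac{|3g(3s)-g(s)|}{2T\,D\,|g(s)|^3\,|g(3s)|},\qquad D\ge r\sqrt{q(\omega)} .\tag{16}$$

Indeed, the Cauchy-Schwarz inequality and $\lambda_a\lambda_b\le\lambda_{ab}^2$ give

$$|\phi_a\phi_b|\le\frac{\lambda_a\lambda_b}{\lambda_a\lambda_b+\omega^2}\le{\rm Re}\frac{\lambda_{ab}}{\lambda_{ab}+i\omega}.$$

Therefore $|\beta^{-1}+\Pi|\ge{\rm Re}\,\Pi_T\ge T|\Lambda(s,s)|$. Since ${\rm Re}\,g(i\omega)$ decreases with $\omega$, Eq. (10) gives $|r-J^2[g(s)+g(3s)]|\ge D$. Inserting these two bounds into Eqs. (9) and (12) proves Eq. (16).

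For the very broad spectra typical of relaxors the integral (14) is not needed. Its algebraic approximation has an error controlled by the dielectric loss:

$$\big|\Pi_T(s)/T-2\Lambda(s,0)+\Lambda(s,s)\big|\le4\,|{\rm Im}\,\Lambda(s,0)|=\frac{4g_0\,|{\rm Im}\,g(s)|}{|1-J^2g_0g(s)|^2},\qquad s=i\omega.\tag{17}$$

To see this, use

$$\frac{\lambda_{ab}}{\lambda_{ab}+s}-\phi_a-\phi_b+\phi_a\phi_b=-\frac{s(\lambda_a\lambda_b+\lambda_{ab}s)}{(\lambda_a+s)(\lambda_b+s)(\lambda_{ab}+s)}.$$

For $\lambda_a\ge\lambda_b$ we have $|\lambda_a\lambda_b+\lambda_{ab}s|\le\lambda_a|\lambda_b+s|$ and $|\lambda_{ab}+s|\ge|\lambda_a+s|/2$. The modulus of the right side is thus at most $2|{\rm Im}\,\phi_a|+2|{\rm Im}\,\phi_b|$. All ${\rm Im}\,\phi_a$ have the same sign, so summing with the weights $w_{ab}$ gives Eq. (17).

Now let the distribution broaden at fixed $0<q<1$, so that $\omega\tau\to0$ for a fraction $1-q$ of the clusters and $\omega\tau\to\infty$ for the rest. At any fixed ratio $s/\omega>0$, Eq. (8) tends to $g(r-J^2g)=1-q$. Its only root with $|g|\le g_0$ is $g_*$. By Vitali's theorem $g\to g_*$ and $s\,dg/ds\to0$ also at $s=i\omega,\,2i\omega,\,3i\omega$. In particular, the first inequality in Eq. (11) is sharp.

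In this limit $\Lambda(s,s)$ and $\Lambda(s,3s)$ tend to $g_*/D$, while $\Lambda(s,0)\to2g_*/(D+D_0)$. The error in Eq. (17) vanishes, and

$$\frac1{a_3}=g_*^2D^2\left[\frac1\beta+Tg_*\Big(\frac4{D+D_0}-\frac1D\Big)+\frac{8q_hg_*}{g_0^2(D+D_0)^2}\right].\tag{18}$$

The consequences are clearest in the spherical model with $\Delta=0$ and $T>J$, where $g_0=1/T$. Put

$$k=J^2/T^2,\qquad p=1-Tg_*,\qquad x_n=1-k+nkp .$$

By Eq. (5), $p$ is the part of the local variance carried by modes slower than $\omega$, that is, the dynamic Edwards-Anderson parameter. We have $q=px_1$, $D=Tx_2$ and $D+D_0=2Tx_1$, so Eq. (18) becomes

$$a_3=\frac{T\,x_1}{(1-p)^3\,x_2\,x_3},\qquad\text{whereas}\qquad a_3^{\rm static}=\frac{T}{1-k}.\tag{19}$$

The ratio of this $a_3$ to the ceiling (16) is $x_1/x_3$. The ceiling is therefore attained for $J=0$, and within a factor of three for all $T>J$.

Without random bonds, Eq. (19) gives $a_3/a_3^{\rm static}=(1-q)^{-3}$, which is about 2 for $q=0.2$. This factor is not peculiar to the spherical condition. Consider the mean-field rate equations $\tau_i\dot S_i=-S_i+f(E+J_0P)$ with $f(x)=f_1x-f_3x^3$, and let $Q=\langle(1+s\tau)^{-1}\rangle$. The local field has amplitude $F=\chi E/(f_1Q)$, and $P_3=-(f_3/f_1)\chi(3s)F^3$. Hence $a_3=f_3/(f_1^4Q^3)$, with $Q\to1-q$. In neither model do we recover the factor of Ref. [2], which was stated there without derivation.

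With random bonds the discrepancy is unbounded. As $T\to J$ the static coefficient diverges, while

$$a_3\to\frac{J}{6\sqrt q\,(1-\sqrt q)^3}.\tag{20}$$

At fixed $q$, the ratio $a_3/a_3^{\rm static}$ thus takes every value between $0$ and $(1-q)^{-3}$. Averaging over macroregions in the same limit merely multiplies the static $\chi$ and $\chi_3$ by $1-q$. It gives $a_3=a_3^{\rm static}/(1-q)^3$ and keeps the divergence.

A modest amount of freezing removes the peak altogether. At fixed $p$,

$$\frac{\partial\ln a_3}{\partial\ln T}=3-2\Big(\frac1{x_2}+\frac1{x_3}-\frac1{x_1}\Big)>3-\frac2{x_4},$$

by convexity of $1/x$. For $p\ge1/6$ we have $x_4\ge2/3$, so $a_3$ decreases on cooling all the way to $T=J$. In that range an upturn of $a_3$ on cooling, such as the one reported in Ref. [12], can arise in Eq. (19) only from the growth of $p$.

The divergence reappears as $\omega\to0$, with an exponent set by the slowest clusters. Take the spherical model with $\Delta=0$ in the limit $T\downarrow J>J_0$. Suppose that ${\rm Prob}(\tau>t)\sim(\tau_0/t)^\mu$ at large $t$, with $0<\mu<1$, and put $\gamma=\mu/2$. Then

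$$a_3\sim\frac{J}{2(1+3^\gamma)I_\gamma}\Big(\frac{\sin\pi\mu}{\pi\mu}\Big)^{1/2}(2i\omega\tau_0)^{-\mu/2},\qquad I_\gamma=2^{1-\gamma}-\frac1\pi\int_0^{\pi/2}\frac{\cos^\gamma\theta}{\cos\gamma\theta}\,d\theta .\tag{21}$$

This replaces the $\omega^{-1/2}$ law of the single-$\tau$ model.

To derive Eq. (21), set $r=2J$ and $\delta=1-Jg$. Equation (8) becomes

$$\delta^2=\Big\langle\frac{2s\tau}{1+\delta+2s\tau}\Big\rangle\sim\frac{\pi\mu}{\sin\pi\mu}(2s\tau_0)^\mu ,$$

and Eq. (9) gives $\Lambda(s,s')\sim J^{-2}/[\delta(s)+\delta(s')]$.

For real $s$ put $\nu=sy$ in Eq. (14). For $z,z'$ in the right half-plane, Eq. (6) gives $|\Lambda(z,z')|\le\sqrt2\,\Lambda(|z|,0)\le{\rm const}\,|z|^{-\gamma}$. This holds uniformly in $T>J$, since $\Lambda(|z|,0)$ increases as $r\downarrow2J$. Dominated convergence therefore applies to both limits, $T\downarrow J$ and $s\to0$, and

$$J\delta(s)\Pi_T(s)\to\frac1\pi\int\frac{dy}{1-iy}\left[\frac1{(1+iy)^\gamma}-\frac1{(1+iy)^\gamma+(1-iy)^\gamma}\right]=I_\gamma .$$

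The first term is evaluated by its residue at $y=-i$, and the second by $y=\tan\theta$. Equation (12) now gives $a_3\sim J/[2(1+3^\gamma)I_\gamma\delta]$, and Vitali's theorem carries this to $s=i\omega$. As checks, $I_{1/2}=1$ agrees with $\Pi_T=T\Lambda(s,0)$ for equal $\eta_i$, and $I_0=3/2$ reproduces the factor $1/6$ in Eq. (20).

These results are exact for infinite-range couplings and the mean-square nonlinearity of Eq. (3). We have not treated two-state clusters with random bonds, nor fitted any data. Within the model, a weak frequency dependence of $a_3$ does not show that the static coefficient has been measured, since Eq. (18) depends on $\omega$ only through the slowly varying $q$. Likewise, the absence of the peak predicted by PBB does not exclude a freezing transition. Equations (9) and (12)–(14) provide a direct test, because they predict the modulus and phase of the third harmonic from the linear spectrum and static parameters, with no fit of the distribution of relaxation times.

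1. A. E. Glazounov and A. K. Tagantsev, Phys. Rev. Lett. **85**, 2192 (2000).
2. B. E. Vugmeister and H. Rabitz, arXiv:cond-mat/0011211.
3. B. E. Vugmeister and H. Rabitz, Phys. Rev. B **57**, 7581 (1998); **61**, 14448 (2000).
4. R. Pirc, R. Blinc, and V. Bobnar, Phys. Rev. B **63**, 054203 (2001); equation number as in arXiv:cond-mat/0010022.
5. L. F. Cugliandolo and D. S. Dean, J. Phys. A **28**, 4213 (1995).
6. R. Pirc and R. Blinc, Phys. Rev. B **60**, 13470 (1999).
7. C. Cammarota and G. Biroli, arXiv:1210.8399.
8. L. Pastur and M. Shcherbina, *Eigenvalue Distribution of Large Random Matrices* (AMS, Providence, 2011).
9. L. A. Pastur, Theor. Math. Phys. **10**, 67 (1972). For linear stability with heterogeneous damping rates, see P. Mergny and S. N. Majumdar, arXiv:2110.04209.
10. R. Blinc *et al.*, Phys. Rev. Lett. **83**, 424 (1999).
11. A. Levstik *et al.*, Phys. Rev. B **57**, 11204 (1998).
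12. V. Bobnar *et al.*, Phys. Rev. Lett. **84**, 5892 (2000).
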